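# Spin coherent states of a quadrupolar system: preparation at the speed limit with weak fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordinary radio-frequency (RF) pulse of amplitude $\Omega$ rotates a spin coherent state accurately only if $\Lambda=I\omega_Q/\Omega$ is small, where $I$ is the spin and $\omega_Q$ the quadrupolar frequency. We show that for large $I$ pulse shaping removes this restriction at no cost in time. For $1\ll\Lambda\le I^{2-\delta}$, the coherent state at polar angle $\theta$ can be prepared with fidelity tending to one in time $(1+o(1))\theta/\Omega$, which is the speed limit without quadrupolar coupling. For $\theta<\pi$ our proof omits the window $I^{1-\delta}<\Lambda<I^{1+\delta}$. The exponent 2 is optimal, and the limit is also unattainable when $\Lambda$ is of order one. For every $\Lambda$, time $I^{o(1)}/\Omega$ suffices. The results hold for the full quantum dynamics and apply equally to a two-mode Bose-Einstein condensate.

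## I. Introduction

Atomic coherent states [1] are the usual starting point for spin squeezing [2] and for interferometry with two-mode Bose-Einstein condensates (BECs) [3]. Auccaise *et al.* [4] brought them to nuclear magnetic resonance (NMR) as pseudo-nuclear spin coherent states (pseudo-NSCSs). They prepared and rotated these states for $I=3/2$ with non-selective pulses, and identified the quadrupolar term as the main obstacle to accurate control. The obstacle grows with the spin, since the error of such a pulse is of order $\Lambda=I\omega_Q/\Omega$. For $\Lambda>2$ a constant resonant pulse cannot even carry the mean-field spin to the equator, an effect known as self-trapping [5].

Several remedies are known. In mean-field theory a time-dependent offset cancels the nonlinearity and restores the minimal time $\theta/\Omega$ [6,7]. This does not control quantum fluctuations. Brouzos *et al.* [6] found that many-body effects degrade the compensated transfer, and corrected them by numerical optimization. Adiabatic ladder climbing transfers populations accurately [8], but its guarantees concern a fixed ladder and long times. Multi-tone pulses produce true rotations when the lines are resolved [9]. Their peak amplitude is at least $\sqrt{2I}$ times that of one tone, so they last at least $\sqrt{2I}\,\theta/\Omega$. We know of no earlier proof that the time $\theta/\Omega$ can be approached with full quantum fidelity at large $\Lambda$.

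Here we prove that it can, with fields weaker than non-selective pulses require by a factor up to $I^{2-\delta}$. We first carry a narrow packet across the levels in a moving potential well, and then widen it to the coherent state in negligible time. The transport uses the ideas of autoresonance and ladder climbing [10] and of mean-field counterdiabatic driving [11]. The widening uses the saturation method of geometric control [12,13], Talbot revivals [14], and the compression waves of Michor and Mumford [15].

Section II describes the states, and section III gives the model and the theorem. Sections IV and V construct the pulses. Section VI treats the regimes where the limit cannot be reached, and section VII concludes.

## II. Spin coherent states

Let $I\ge1$ and $J=I+\frac12$. Put $\beta(y)=\sqrt{J^2-y^2}$ for $|y|\le J$, and $\beta(y)=0$ otherwise. Then
$$(I_\pm\psi)(m)=\beta(m\mp\tfrac12)\,\psi(m\mp1).\tag{1}$$
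We let $m$ range over the whole lattice $I+\mathbb Z$. The physical levels $|m|\le I$ span an invariant subspace.

Near a point $|c|<J$, the function $\beta$ varies on the scale $R=\beta(c)^2/J$:
$$\left|\frac{\beta(y)}{\beta(c)}-1\right|\le\frac{2|y-c|}{R}\ \text{ for all }y,\qquad |\beta^{(k)}(y)|\le \frac{C_k\beta(c)}{R^{k}}\ \text{ for }|y-c|\le \frac R4.\tag{2}$$

The coherent states are $|\theta,\varphi\rangle=e^{-i\varphi I_z}e^{-i\theta I_y}|I\rangle$. Let $g_{c,\sigma}$ be the normalized packet proportional to $e^{-(m-c)^2/2\sigma^2}$. The amplitudes of $|\theta,0\rangle$ are square roots of binomial probabilities, so the local central limit theorem gives
$$\big\||\theta,0\rangle-g_{c,\sigma}\big\|\to0\quad\text{if}\quad \sigma^2\sim I\sin^2\theta\to\infty,\quad c=I\cos\theta+o(\sigma).\tag{3}$$

The identity part of a pseudo-pure state does not evolve, so results for pure states apply directly to pseudo-NSCSs.

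## III. The quadrupolar system and its speed limit

In the rotating frame, with $\hbar=1$ and constants dropped, the Hamiltonian of Ref. [4] is
$$H(t)=\chi I_z^2+\Delta(t)I_z+u_x(t)I_x+u_y(t)I_y,\qquad u_x^2+u_y^2\le\Omega^2,\tag{4}$$
where $\chi=\omega_Q/2$ is known. We take $\chi>0$; complex conjugation covers the other sign. The offset $\Delta$ is unrestricted, since it amounts to modulating the RF phase. For the same reason the final azimuth is free, and we take $\varphi=0$.

Equation (4) also describes a two-mode BEC of $2I$ atoms. Its Rabi, Josephson and Fock regimes are $\Lambda\ll1$, $1\ll\Lambda\ll I^2$ and $\Lambda\gg I^2$ [3].

We let $I\to\infty$ and allow $\Lambda$ to depend on $I$. A sequence of pulses of durations $T$ *prepares* $|\theta,0\rangle$ if, starting from $|I\rangle$, it gives $|\langle\theta,0|\psi(T)\rangle|\to1$.

Define $\vartheta(t)$ by $\langle I_z\rangle=I\cos\vartheta$. The Heisenberg equation gives
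$$|\dot\vartheta|\le\Omega\,\ell(t),\qquad \ell=\frac{|\langle I_+\rangle|}{I\sin\vartheta}\le1.\tag{5}$$
Every preparation therefore obeys the speed limit $\liminf\Omega T\ge\theta$.

**Theorem.** *Fix $0<\theta\le\pi$ and $0<\delta<1$.*

*(a) Suppose that $\Lambda\to\infty$ and $\Lambda\le I^{2-\delta}$. If $\theta<\pi$, suppose also that $\Lambda\notin(I^{1-\delta},I^{1+\delta})$. Then $|\theta,0\rangle$ can be prepared with $\Omega T\to\theta$.*

*(b) For arbitrary $\Lambda$, it can be prepared with $\Omega T\le I^\delta$ for large $I$.*

*(c) If $\Lambda\to\Lambda_0\in(0,\infty)$, or if $\Lambda\ge\delta I^2$, every preparation has $\liminf\Omega T>\theta$.*

From now on $\Omega=1$, so that $\chi=\Lambda/2I$. Errors are measured in norm, up to a global phase. Implicit constants may depend on fixed parameters, but not on $I$ or $\Lambda$. Different ranges of $\Lambda$ are treated separately by passing to subsequences.

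## IV. Initializing a narrow packet

### A. Transport in a moving well

Let $c(t)$ and $A(t)>0$ be smooth, and evaluate $\beta$ and $R$ at $c(t)$. Put
$$B=-\frac{\dot c}{\beta},\qquad \sigma^4=\frac{R^2}{1+2\chi\beta^3/(AJ^2)},\qquad \omega=\frac{A\beta}{\sigma^2}.\tag{6}$$
We apply the pulse
$$H=\chi(I_z-c)^2+A\beta'(c)(I_z-c)-AI_x+BI_y.\tag{7}$$
The component $A$ forms a well of frequency $\omega$, and the component $B$ moves the packet with it.

**Lemma 1.** *Suppose that, for some numbers $\nu$ and $\varepsilon$,*
$$|A^{(k)}|+|B^{(k)}|\lesssim\nu^kA\ \ (k\ge0),\qquad |c^{(k)}|\lesssim\nu^kR\ \ (k\ge1),\qquad \nu/\omega\le\varepsilon,\qquad 1/\sigma\le\varepsilon.$$
*Then, for each fixed $K$, the pulse (7) takes $g_{c(0),\sigma(0)}$ to $g_{c(T),\sigma(T)}$ with error $O(\varepsilon+\varepsilon^K\int_0^T\omega\,dt)$.*

*Proof.* Put $x=(m-c)/\sigma$ and seek $\psi=e^{-i\alpha(t)}\sigma^{-1/2}F(x,t)$. Say that a function of time has *order* $n$ if its $k$th derivative is $O(\varepsilon^n\nu^k)$ for every $k$. Both $1/\sigma$ and $\sigma/R$ have order 1, because $\sigma^2\le R$. The operator $\omega^{-1}\partial_t$ raises the order by one.

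For $|m-c|\le R/4$, expand (1) by Taylor's formula. The term of $-AI_x$ linear in $x$ cancels the second term of (7). The leading term $iB\beta\,\partial_m$ of $BI_y$ cancels the motion of the center. Since $\beta''=-J^2/\beta^3$, the choice (6) gives the following action on $F$:
$$H-i\partial_t=-\dot\alpha-A\beta+\omega\Big[\tfrac12(x^2-\partial_x^2)+\sum_{n\ge1}Q_n-i\omega^{-1}\partial_t\Big].$$
Here $Q_n$ is a differential operator with polynomial coefficients of order $n$. Indeed, $A\beta=\omega\sigma^2$ and $|B|\lesssim A$, so by (2) the Taylor terms of degree $n+2$ in $\sigma^{-1}\partial_x$ and $\sigma x/R$ have order $n$. The quadratic term of $BI_y$ and the variation of $\sigma$ have sizes $\dot c/R$ and $\dot\sigma/\sigma$. Both are $O(\nu)$ and belong to $Q_1$.

Take $F=\sum_{n<K}F_n$ with $F_0=\pi^{-1/4}e^{-x^2/2}$, and $\dot\alpha=-A\beta+\omega(\frac12+\sum_{1\le n<K}e_n)$. At order $n$ we must solve
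$$\tfrac12(x^2-\partial_x^2-1)F_n=e_nF_0+\text{terms already determined}.$$
Choose $e_n$ to make the right side orthogonal to $F_0$. The solution $F_n$ is then $F_0$ times a polynomial with coefficients of order $n$.

In the window $|m-c|\le R/4$, the residual is $O(\omega\varepsilon^K)$ times a polynomial and a Gaussian in $x$. Outside it we have $|x|\ge\sigma/4$, and the same bound follows from Gaussian decay and (2). Summing over the lattice gives $\|(H-i\partial_t)\psi\|\lesssim\omega\varepsilon^K\|\psi\|$. Even if $\alpha$ is complex, this inequality shows that $\|\psi\|$ changes only by a factor $\exp O(\varepsilon^K\int\omega)$. Duhamel's formula completes the proof. ∎

### B. Leaving the pole

For strong coupling, the first levels must be crossed one at a time.

**Lemma 2.** *For each fixed $K$ and any $L\ge1$, the state $|I\rangle$ can be taken to $|I-k\rangle$ with error $O(kL^{-K})$ in time $O\big(L(k/\chi+\sqrt{k/I})\big)$.*

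*Proof.* Consider the step from $m$ to $m-1$. Put $y=m-\frac12$ and $V=\min(\chi/C_0,\beta(y))$, where $C_0$ is a large constant. Let $\alpha(z)$ rise smoothly from $0$ to $\pi$ on $[0,1]$, with all derivatives vanishing at the ends. For a time $L/V$, with $z=Vt/L$, apply
$$\frac HV=\frac\chi V\Big[(I_z-y)^2-\tfrac14\Big]-\cos\alpha\,(I_z-y)-\sin\alpha\,\frac{I_x}{\beta(y)}.$$

The first term vanishes on the two levels $y\pm\frac12$. On all other levels it is at least $\frac89C_0(I_z-y)^2$. By (2) and $R(y)\ge1$, the other terms and their $z$-derivatives are bounded relative to $1+|I_z-y|$, uniformly in all parameters. On the two levels they have gap 1.

For large $C_0$, therefore, $H/V$ has gap at least $\frac12$, and its ground state and reduced resolvent have uniformly bounded $z$-derivatives. The adiabatic expansion to order $K$ [16], whose corrections vanish at flat endpoints, takes $|m\rangle$ to $|m-1\rangle$ with error $O(L^{-K})$. Summing $L/V$ over the steps gives the stated time. ∎

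**Proposition 3.** *Fix $0<\theta<\pi$ and $0<\eta<\frac12$, and let $A_0\in[\eta/17,\eta]$. If $\Lambda\to\infty$ and $\Lambda\le I^{2-\delta}$, then in time $\theta/(1-\eta)+o(1)$ the state $|I\rangle$ can be taken, with error $o(1)$, to $g_{c,\sigma}$ with*
$$c=J\cos\theta,\qquad \sigma^4=\frac{R^2}{1+2\chi J\sin^3\theta/A_0}.\tag{8}$$

*Proof.* The main segment starts at a small angle $\theta_0$, bounded below by a negative power of $\Lambda$. It uses (7) with
$$c=J\cos\vartheta,\qquad s=\sin\vartheta,\qquad A=A_0,\qquad B=\dot\vartheta=\frac{(1-\eta)s}{s+\Lambda^{-1/6}}.$$
Then $A^2+B^2\le1$, and the duration is at most $\theta/(1-\eta)+O(\Lambda^{-1/6}\log\Lambda)$. The derivative bounds of Lemma 1 hold with $\nu=\Lambda^{1/6}$. Moreover,
$$\omega=\frac{A_0}s\sqrt{1+2\chi Js^3/A_0}\ \gtrsim\ \max\big(1/s,\sqrt{\Lambda s}\big)\ \ge\ \Lambda^{1/3}.$$
The width $\sigma$ increases with $s$, and $\int\omega\,dt$ is polynomially bounded in $\Lambda$. If $\sigma(\theta_0)$ is at least a positive power of $\Lambda$, Lemma 1 with large $K$ gives error $o(1)$. It remains to produce such a starting packet in time $o(1)$.

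*Case $\Lambda\le I^{5/4}$.* Apply $H=\chi(I_z-I\cos t)^2+I_y$ for $0\le t\le\theta_0$. The fourth moment of the binomial distribution shows that this gives $|\theta_0,0\rangle$ with error
$$O\big(\chi(I\theta_0^3+\sqrt I\,\theta_0^2)\big).\tag{9}$$
Take $\theta_0=\Lambda^{-7/20}$. Then $I\theta_0^2\ge\Lambda^{1/10}$ and $\Lambda\theta_0^3\to0$. The error (9) vanishes, and (3) identifies the state with the required packet.

*Case $\Lambda>I^{5/4}$.* Now $I^{1/4}<2\chi\le I^{1-\delta}$. Put $L=I^{\delta/40}$ and $k=\lceil\chi/L^2\rceil$. Lemma 2 reaches the level $c=I-k$ in time $o(1)$ with error $o(1)$. At this level $R\sim2k$.

Next apply $H=\chi[(I_z-c)^2-qI_x/\beta(c)]$, raising $q$ linearly from $0$ to $L$ in time $L^3/\chi=o(1)$. The final RF amplitude is $A_1=\chi L/\beta(c)\lesssim L^2\sqrt{\chi/I}=o(1)$.

Compare this with the pendulum $-\partial_\phi^2-q\cos\phi$, where $I_z-c=-i\partial_\phi$. Its ground state is simple. By the harmonic approximation [17], as $q\to\infty$ its gap diverges and its ground state approaches $g_{c,\sigma}$ with $\sigma^4=q/2$. The gap is therefore bounded below for all $q\ge0$, and the adiabatic theorem [18] gives error $O(L^2/L^3)$.

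Along the pendulum evolution the energy changes by at most $L$, so $\langle(I_z-c)^2\rangle\le2L$. By (2) and Duhamel's formula, replacing $\cos\phi$ by $I_x/\beta(c)$ adds an error $O(L^3\cdot L\cdot\sqrt L/R)=o(1)$. The width obtained agrees asymptotically with (6) for $A=A_1$.

Finally keep $c$ fixed and raise $A=A_1e^{\nu t}$ to $A_0$, with $\nu=\Lambda^{1/6}$. This takes time $o(1)$. Throughout, $\sigma\gtrsim L^{1/4}$ and $\omega\ge2\chi\sigma^2\gtrsim\Lambda^{1/5}$, so Lemma 1 applies. ∎

**Proof of Theorem (a) for $\theta=\pi$.** Proposition 3 at $\theta=\pi/2$ gives a real packet that is symmetric about $m=0$. The transposed propagator takes this packet back to $|I\rangle$, and it belongs to the time-reversed pulse with $u_y\to-u_y$. Reflecting $m\to-m$ gives an admissible pulse that takes the packet to $|-I\rangle$. The total time is $\pi/(1-\eta)+o(1)$. Let $\eta\to0$ slowly. ∎

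## V. Controlling the width

Fix $\theta<\pi$. Choose $A_0$ so that the denominator in (8) equals $16^N$ for an integer $N=O(\log\Lambda)$. Then $\sigma=2^{-N}\sqrt R\asymp(I/\chi)^{1/4}$. By (3), it remains to double the width $N$ times, with total duration and total error $o(1)$.

### A. A criterion for doubling

Round $c$ to the nearest level, and identify $\psi$ with the function $\sum_m\psi(m)e^{i(m-c)\phi}$. Choose a scale $1\ll w\ll I$ and put $h=1/w$ and $p=h(I_z-c)$.

For a symbol $G=\sum_lG_l(p)e^{il\phi}$, let $\mathrm{Op}(G)$ have matrix element $G_l\big(h(m-c+l/2)\big)$ from $m$ to $m+l$. Its norm is at most $\sum_l\sup|G_l|$. In the time $\tau=2\chi wt$, Eq. (4) is exactly $ih\,\partial_\tau\psi=\mathrm{Op}(\mathsf H)\psi$, with
$$\mathsf H=\tfrac12p^2+d(\tau)p+a(p)\,\mathrm{Re}\big(U(\tau)e^{i\phi}\big),\qquad a(p)=\frac{\beta(c+wp)}{\beta(c)}.\tag{10}$$
The RF amplitude is $2\chi w^2|U|/\beta(c)$. By (2), $a\to1$ with all derivatives on bounded intervals.

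Let $\mathcal U$ be the propagator and $\kappa$ the classical flow map. For smooth, compactly supported $G$ we have Egorov's formula
$$\mathcal U^\dagger\,\mathrm{Op}(G)\,\mathcal U=\mathrm{Op}(G\circ\kappa)+O(h^2).\tag{11}$$
To see this, note that commutators with quadratic functions of $p$ reproduce Poisson brackets exactly. For a term $b(p)e^{i\phi}$, the commutator with $G_l(p)e^{il\phi}$ has symbol
$$\big[b(p+\tfrac{lh}2)\,G_l(p-\tfrac h2)-b(p-\tfrac{lh}2)\,G_l(p+\tfrac h2)\big]e^{i(l+1)\phi},$$
which is odd in $h$. Duhamel's formula then gives (11). The constant depends only on derivatives of the flow and on time integrals of the $p$-derivatives of the RF term.

In place of $g_{c,\sigma}$ we use the normalized state $v_\sigma\propto e^{\sigma^2\cos\phi}$. The two differ by $o(1)$ as $\sigma\to\infty$. With $r=h\sigma\le1$, Laplace's method gives
$$\|p^kv_\sigma\|\lesssim r^k,\qquad\|p^k\sin\phi\,v_\sigma\|\lesssim r^k/\sigma,\qquad\|(1-\cos\phi)v_\sigma\|\lesssim\sigma^{-2}.\tag{12}$$

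The state $v_\sigma$ is annihilated by $D_\sigma=\sigma\sin\phi+ip/r$. The second eigenvalue of $D_\sigma^\dagger D_\sigma=-\sigma^{-2}\partial_\phi^2+\sigma^2\sin^2\phi-\cos\phi$ tends to 2, by the harmonic approximation [17]. Hence, for large $\sigma$ and every $\psi$,
$$\mathrm{dist}(\psi,\mathbb Cv_\sigma)\le\|D_\sigma\psi\|.\tag{13}$$

Fix a smooth cutoff $\zeta(p)$ equal to 1 for $|p|\le8$ and to 0 for $|p|\ge9$. Put
$$G^0=\zeta\circ\kappa,\qquad G^1=(\zeta\sin\phi)\circ\kappa,\qquad G^2=(\zeta p)\circ\kappa.$$
On the line $\phi=0$, define the functions of $p$
$$E_0=G^0-1,\quad E_1=G^1,\quad E_2=2\partial_\phi G^1-1,\quad E_3=G^2-2p,\quad E_4=\partial_\phi G^2.$$
They measure how far $\kappa$ is from the map $(\phi,p)\mapsto(\phi/2,2p)$.

**Lemma 4.** *With $v=v_\sigma$, the distance from $\mathcal Uv$ to $\mathbb Cv_{2\sigma}$ is at most an absolute constant times*
$$\|E_0v\|+\sigma\|E_1v\|+\sigma\|E_2\sin\phi\,v\|+\frac{\|E_3v\|+\|E_4\sin\phi\,v\|}r+r\big(1+\sup|E_2'|\big)+C_\kappa\Big(\frac1\sigma+\frac1{r\sigma^2}\Big),$$
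*where $C_\kappa$ depends only on the quantities that control (11).*

*Proof.* Any smooth symbol can be written as
$$G=G(0,p)+\partial_\phi G(0,p)\sin\phi+(1-\cos\phi)\tilde G$$
with $\tilde G$ smooth. We use the identity $\mathrm{Op}(\tilde Ge^{\pm i\phi})=\mathrm{Op}\big(\tilde G(\phi,p\mp h/2)\big)e^{\pm i\phi}$, the bounds (12), and $h\le1/\sigma$. They give
$$\mathrm{Op}(G)v=\big[G(0,p)+\partial_\phi G(0,p)\sin\phi\big]v+O\big(h\sup|\partial_p\partial_\phi G(0,\cdot)|\big)+O_G(\sigma^{-2}).\tag{14}$$
Equations (11) and (14) yield $\|(1-\zeta(p))\,\mathcal Uv\|\le\|E_0v\|+C_\kappa/\sigma$. Also,
$$D_{2\sigma}\zeta(p)=2\sigma\,\mathrm{Op}(\zeta\sin\phi)+\frac i{2r}\mathrm{Op}(\zeta p)+O(r).$$
Conjugate this with $\mathcal U$, apply it to $v$, and use (11) and (14). The leading terms add up to $D_\sigma v=0$, and the other terms are those listed. Now apply (13), with width $2\sigma$, to $\zeta(p)\,\mathcal Uv$. ∎

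### B. Stronger fields: $\Lambda\le I^{1-\delta}$

Here the field can act as a lens for the whole packet. Its aberrations must be cancelled to high order.

**Lemma 5.** *For each $K$ there is a number $U_*$ with the following property. If $a$ is close enough to 1, some piecewise constant control, with $|U|$, $|d|$ and duration at most $U_*$, has flow*
$$\kappa(\phi,p)=(\phi/2,\,2p)+O\big(|(\phi,p)|^{K+1}\big).$$

*Proof.* Flows act by composition on the $K$-jets at the origin of area-preserving maps into the cylinder. These jets form a connected, finite-dimensional manifold $\mathcal M$. First take $a=1$, with no bound on the controls.

Let $\mathcal F\subset\mathcal M$ be the closure of the set attainable from some point. A smooth vector field leaves a closed set forward invariant exactly when it has nonpositive product with every exterior normal [19]. The Hamiltonians that leave $\mathcal F$ forward invariant therefore form a closed convex cone $\mathcal K$. This cone is preserved by the flow of any $V$ with $\pm V\in\mathcal K$. It contains $p^2$ and, by taking large controls, also $\pm p$, $\pm\cos\phi$ and $\pm\sin\phi$.

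Suppose that $\pm V\in\mathcal K$ for a trigonometric polynomial $V(\phi)$. Then
$$V'^2=\lim_{\mu\to\infty}(p+\mu V')^2/\mu^2\in\mathcal K,$$
and so are its translates in $\phi$. Sufficiently many equally spaced translates sum to a constant, so $-V'^2\in\mathcal K$ as well. Polarization gives $\pm V'W'$ for any two such $V$ and $W$. By induction $\mathcal K$ contains all trigonometric polynomials, and hence all smooth potentials.

Now take a jet in $\mathcal F$ based at $(\phi_0,p_0)$. Choose a potential $W$ equal to $\mu^2(\phi-\phi_0)^2/2$ for $|\phi-\phi_0|\le1$, with $\mu>|p_0|$. All nearby orbits of $p^2/2+W$ have period $2\pi/\mu$, so the backward orbit of the jet also lies in $\mathcal F$. Thus $-p^2/2-W$ satisfies the normal condition at this jet. Adding $W$ shows that $-p^2/2$ does too. Since the jet was arbitrary, $-p^2\in\mathcal K$.

Poisson brackets of the generators produce every $p^kV(\phi)$ with $V$ a trigonometric polynomial of mean zero. These Hamiltonians span every tangent space of $\mathcal M$. Chow's theorem [12] gives $\mathcal F=\mathcal M$.

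By Krener's theorem [12], some piecewise constant control starting from the identity has an endpoint map of full rank in its segment durations. The same theorem for the reversed system gives an open set from which the target jet is attainable. Since attainable sets are dense, we can join these two pieces. The resulting control reaches the target with full rank. By the implicit function theorem, a small change of $a$ is compensated exactly by a small change of the durations. ∎

Choose $w^2=\beta(c)/(2\chi U_*)$. The control is then admissible, and $w\asymp I/\sqrt\Lambda\ll I$. All widths that occur satisfy $\sqrt w\lesssim\sigma\le\sqrt R$, so that $r\lesssim I^{-\delta/2}$.

Each $E_j$ is $O(|p|^K)$. By Lemma 4 and (12), one doubling has error
$$O\big(r+\sigma r^K+1/\sigma+w/\sigma^3\big).$$
For large $K$ this is bounded by a negative power of $I$. One doubling lasts $O(1/(\chi w))=O(\Lambda^{-1/2})$. The $N=O(\log\Lambda)$ doublings thus have total error and total duration $o(1)$.

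### C. Weaker fields: $I^{1+\delta}\le\Lambda\le I^{2-\delta}$

Now a single lens is too weak. However, the free evolution revives exactly after time $2\pi/\chi$, which is short. We accumulate the effect of many weak pulses, one at a time, around these revivals.

Fix two diffeomorphisms $f_1\ge\mathrm{id}$ and $f_2\le\mathrm{id}$ of the line, both equal to the identity outside $[-7,7]$. Require $f_1(p)=2p+3$ on $[-1,1]$ and $f_2(p)=p-3$ on $[1,5]$. Then $f=f_2\circ f_1$ equals $2p$ on $[-1,1]$.

**Lemma 6** (compare Ref. [15]). *For every $\varrho>0$, the map $f$ is the time-one map of a smooth vector field $X_s(p)$ supported in $[-7,7]$, with $\int|X_s|\,dp\le\varrho$ for all $s$.*

*Proof.* Let $\Theta$ be smooth and nondecreasing, equal to 0 below $-1$ and to 1 above $1$. For small $\epsilon$ and $-8\le s\le8$, define $y(x,s)$ by
$$y=x+\big(f_1(x)-x\big)\,\Theta\big((s-y)/\epsilon\big).$$
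The right side is nonincreasing in $y$, so the solution is unique and smooth. Differentiation gives $\partial_xy>0$ and $0\le\partial_sy\le1$, with $\partial_sy=0$ unless $|y-s|<\epsilon$. This isotopy joins the identity to $f_1$, and its velocity field has $L^1$ norm at most $2\epsilon$. Treat $f_2$ by reflection, concatenate the two isotopies, and rescale time. ∎

A *block* occupies $|t|\le2\pi/\chi$, that is $|\tau|\le4\pi w$, and has $d=0$. The free propagator $e^{-i\chi(I_z-c)^2t}$ is the identity at both ends. The block is therefore generated exactly by the interaction-picture symbol
$$a(p)\,\mathrm{Re}\big(U(\tau)e^{i(\phi+\tau p)}\big).$$

For small $\lambda$, take $U=\sum_{k=0}^{K-1}\lambda^{k+1}U_k$. Each transform $\hat U_k(p)=\int U_k(\tau)e^{i\tau p}d\tau$ will be smooth and compactly supported. Truncating $U$ to the block then changes the flow by less than any power of $1/w$.

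Choose $a\hat U_0=iX_s$. To first order the block is generated by $-\lambda X_s(p)\sin\phi$. This preserves the line $\phi=0$ and moves its points by $\lambda X_s(p)$.

Choose $U_1,\dots,U_{K-1}$ successively. If $a\hat U_k=Y_k$ is real, adding $U_k$ leaves the lower orders unchanged. At order $\lambda^{k+1}$ it adds $Y_k'(p)$ to the final angle of the point $(0,p)$. Choose $Y_k$ to cancel that order for $|p|\le12$. The block then preserves this part of the line up to $O(\lambda^{K+1})$, with derivatives. Fourier inversion gives
$$|U|\le\lambda\big(\varrho+O(\lambda)\big).\tag{15}$$

Apply $n=1/\lambda$ blocks, with $s=0,\lambda,2\lambda,\dots$. Each block map is the identity plus $O(\lambda)$, with derivatives. By the discrete Gronwall inequality the composite $\kappa$ has bounded derivatives, and (11) holds uniformly in $n$. For $|p|\le10$,
$$\kappa(0,p)=\big(O(\lambda^K),\ f(p)+O(\lambda)\big),$$
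again with derivatives. Points with $|p|>10$ stay outside the support of $\zeta$. By area preservation, the $\phi$-derivative of the final angle on the line is $1/f'+O(\lambda)$.

It follows that $E_1=O(\lambda^K)$ and $E_4=O(1)$. Up to $O(\lambda)$ in $C^1$,
$$E_0=\zeta(f)-1,\qquad E_2=2\zeta(f)/f'-1,\qquad E_3=f\,\zeta(f)-2p.$$
These three functions vanish for $|p|\le1$ and do not depend on $\varrho$. Lemma 4 and (12) now bound the error of one doubling by
$$C_f\,r+C_\varrho\Big(\frac\lambda r+\sigma\lambda^K+\frac1{r\sigma}\Big),\tag{16}$$
where $C_f$ is independent of $\varrho$.

For the $k$th doubling counted from the end, $\sigma=2^{-k}\sqrt R$. Fix a large $P$ and take
$$r=\frac1{Pk^2},\qquad w=\frac\sigma r,\qquad n=\Big\lceil\frac{C\varrho\chi w^2}I+I^{\delta/2}\Big\rceil.$$
By (15) the pulse is admissible for a suitable $C=C(\theta)$.

We have $\sigma\gtrsim I^{\delta/4}$, $\lambda\le I^{-\delta/2}$ and $k=O(\log I)$. For large $K$, the errors (16) therefore sum to $O(1/P)+o(1)$. Since $\chi\ge I^\delta/2$, the total duration is
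$$\sum_k\frac{4\pi n}\chi\lesssim\varrho P^2\sum_kk^44^{-k}+o(1).$$
Choose $P$ large, and then $\varrho$ small. A diagonal sequence has both error and duration $o(1)$.

Combining subsections B and C with Proposition 3, and letting $\eta\to0$ slowly, **proves Theorem (a)**. ∎

### D. Arbitrary coupling

**Proof of Theorem (b).** Put $\delta'=\delta/10$. If $\Lambda\le1/\log I$, the pulse preceding (9), applied up to the angle $\theta$, has error $O(\Lambda)=o(1)$.

Suppose that $1/\log I<\Lambda\le I^{2-\delta'}$. Lowering the RF amplitude by a factor at most $I^{2\delta'}$ brings $\Lambda$ into the range of part (a), applied with $\delta'$. The duration is then $O(I^{2\delta'})$.

Finally let $\Lambda>I^{2-\delta'}$ and $L=I^{\delta'}$. Lemma 2 reaches any level in time $O(I^{2\delta'})$, which settles $\theta=\pi$. For $\theta<\pi$, all but $o(1)$ of the target lies on $M=\lceil L\sqrt I\,\rceil$ consecutive levels. Move to the first of these levels.

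In the interaction picture, successive rotations on adjacent transitions produce any state on these levels [20]. Realize each rotation by a resonant pulse of duration $T_1=LM/\chi+C/I$. All other transitions are detuned by at least $2\chi$ and have couplings $O(1/T_1)$. One integration by parts bounds the error of each pulse by $O(1/(\chi T_1))$. The total error is $O(1/L)$, and the total time is $O(I^{4\delta'})$. ∎

## VI. Regimes where the limit cannot be reached

We prove Theorem (c) by contradiction. Suppose that a subsequence of preparations has $T\to\theta$.

### A. Intermediate coupling: $\Lambda\to\Lambda_0\in(0,\infty)$

Let $W(t)$ be the rotation generated by the mean-field Hamiltonian
$$(\Delta+2\chi Ie_z)I_z+u_xI_x+u_yI_y,$$
where the unit vector $\mathbf e(t)$ is defined self-consistently by $W^\dagger I_zW=\mathbf e\cdot\mathbf I$. Then $\mathbf e(0)=\hat z$ and $|\dot{\mathbf e}|\le1$, whatever the offset $\Delta$. In this frame the Hamiltonian is $\chi(\mathbf e\cdot\mathbf I-Ie_z)^2$, up to a constant.

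In the Holstein-Primakoff representation, with oscillator quadratures $\hat x$ and $\hat p$, this Hamiltonian equals $\frac\Lambda2(e_x\hat x+e_y\hat p)^2+O(I^{-1/2})$ on states with bounded moments. The quadratic evolution of the vacuum has bounded moments. By Duhamel's formula, it approximates the true state uniformly in the controls.

The target is still a coherent state in this frame. To have overlap near one it must lie within an angle $O(I^{-1/2})$ of the pole. Hence $e_z(T)\to\cos\theta$.

Since $T\to\theta$, a subsequence of the curves $\mathbf e(t)$ converges uniformly to a minimizing geodesic. After a rotation about $z$, this geodesic is $(\sin t,0,\cos t)$. The final state therefore tends to
$$\exp\Big(-\frac{i\Lambda_0}2\,\hat x^2\int_0^\theta\sin^2t\,dt\Big)|0\rangle,$$
which is squeezed. The target tends, along a further subsequence, to a Glauber coherent state. Their overlap is less than one, a contradiction.

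### B. Fock regime: $\Lambda\ge\delta I^2$

By (5), $\vartheta(t)-t\to0$ uniformly, and $\ell(t)\to1$ in measure. Put $\tau=\min(1/\chi,1/(4I))$. Then $\tau\to0$, and $\chi\tau$ lies between a positive constant and 1. We can choose $t\in[\theta/4,\theta/2]$ so that $\ell\to1$ at both $t$ and $t+\tau$.

At these two times $|\langle\mathbf I\rangle|/I\to1$, so every spin component has variance $o(I^2)$. Write $I_+=S\,\beta(I_z+\frac12)$, where $S$ is the unitary shift of the lattice. At both times the state is then an eigenvector of $S$ up to $o(1)$, with an eigenvalue of modulus one.

Between the two times, the RF field changes the state by at most $I\tau\le\frac14$ in norm. The remaining evolution conjugates $S$ to a phase times $SZ$, where $Z=e^{2i\chi\tau I_z}$. In the state $\psi(t)$ we thus have $|\langle SZ\rangle|\ge\frac12-o(1)$.

Because $\psi(t)$ is an approximate eigenvector of $S$, we also have $\langle ZS-SZ\rangle\to0$. But
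$$ZS-SZ=(e^{2i\chi\tau}-1)\,SZ,$$
and the prefactor is bounded away from zero. This contradiction completes the proof of the theorem. ∎

## VII. Conclusion

For large spin, the quadrupolar term need not slow the initialization of a pseudo-NSCS. Non-selective pulses require $\Omega\gg I\omega_Q$. Shaped pulses achieve the same asymptotic duration and unit fidelity down to $\Omega=\omega_Q I^{-1+\delta}$, in the ranges of the theorem, and no pulse does so once $\Omega\lesssim\omega_Q/I$. For a two-mode BEC, complete population transfer reaches the noninteracting speed limit for all $1\ll\Lambda\le I^{2-\delta}$. The limit is thus attained for weak and for strong interactions, but not at the crossover $\Lambda\asymp1$.

The results are asymptotic and give no numerical fidelity for $I=3/2$. They concern the preparation of one state, and assume known $\omega_Q$, unrestricted modulation bandwidth and no relaxation. For $\theta<\pi$ and $\Lambda=I^{1+o(1)}$ we obtain only the time $I^{o(1)}/\Omega$. Whether the exact limit is attainable in that window remains open.
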